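\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Ps}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
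\newcommand{\Xs}{\mathscr X}
\newcommand{\Ys}{\mathscr Y}
\newcommand{\Ms}{\mathscr M}
\newcommand{\SM}{\mathfrak{SM}}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\Hf}{\mathfrak H}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\Ef}{\mathfrak E}
\newcommand{\Nf}{\mathfrak N}
\newcommand{\Vf}{\mathfrak V}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\nNS}{\mathfrak n_{NS}}
\newcommand{\nRR}{\mathfrak n_{RR}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\NL}{\mathit{NL}}

\begin{document}

\begin{center}\bf\Large STABLE SUPERMAPS TO ARBITRARY TARGETS\\ AND THEIR VIRTUAL CLASS\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that stable supermaps from SUSY curves to a target $\Ys$ form a Deligne-Mumford superstack for every superscheme $\Ys$ locally of finite type over $\C$, and more generally for every quasi-separated Deligne-Mumford superstack locally of finite type. This was known for projective targets, which exclude most supergrassmannians. The moduli superstack is separated if $\Ys$ is, and of finite type if the bosonic reduction of $\Ys$ is projective. For every smooth target it has a perfect obstruction theory, of the virtual dimension conjectured by Bruzzo and Hern\'andez Ruip\'erez. We then construct a virtual structure sheaf and a virtual fundamental class from a perfect obstruction theory on a Deligne-Mumford superstack, and compute both in terms of the bosonic reduction. This applies, in all genera, to stable supermaps to any smooth superscheme with projective bosonic reduction.
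\end{abstract}

\noindent{\small December 2026\\ AMS Subject classification (2020): 14D23, 14M30, 14N35, 14A20, 14H10}

\tableofcontents

\section{Introduction}

Stable supermaps were introduced by Bruzzo, Hern\'andez Ruip\'erez and Manin \cite{BHRM}. Their source is a nodal SUSY curve with Neveu-Schwarz (NS) and Ramond-Ramond (RR) punctures, and their target is a fixed superscheme $\Ys$ (maps from ordinary curves to supermanifolds had been studied by Adamo and Groechenig \cite{AG}). Bruzzo and Hern\'andez Ruip\'erez \cite{BHR} proved that for \emph{projective} $\Ys$ they form a Deligne-Mumford superstack $\SM(\Ys,\beta)$, and conjectured a formula for its virtual dimension. In a recent paper with Pavia and Ricolfi \cite{BHPR} they constructed a perfect obstruction theory and proved the formula, for $\Ys$ smooth and projective. A virtual fundamental class is mentioned there as an expected application.

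In supergeometry projectivity is a severe restriction. The supergrassmannian of $a|b$-planes in $\C^{m|n}$ is not projective when $0<a<m$ and $0<b<n$, although its bosonic reduction is a product of two Grassmannians \cite{PS,Ma}. The construction of \cite{BHR} goes through Hilbert superschemes and does not reach such targets.

We remove the restriction and construct the virtual class. Let $\Ys$ be a superscheme, or a quasi-separated Deligne-Mumford superstack, locally of finite type over $\C$, and let $Y$ be its bosonic reduction. We prove four results.
\begin{itemize}
\item With no further hypothesis, $\SM(\Ys,\beta)$ is a Deligne-Mumford superstack locally of finite type (Theorem \ref{thm:DM}).
\item It is separated if $Y$ is separated. It is quasi-compact exactly when the stack of stable maps to $Y$ is, for instance when $Y$ is projective (Theorem \ref{thm:sep}). The Deligne-Mumford and separatedness hypotheses on the target are necessary (Remark \ref{rem:sharp}).
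\item For every smooth $\Ys$ it has a perfect obstruction theory, and the formula of \cite[Conj.~5.1]{BHR} holds (Theorem \ref{thm:pot}).
\item If $\Ys$ is smooth and $Y$ is projective, $\Ms=\SM(\Ys,\beta)$ has a virtual structure sheaf and a virtual fundamental class, obtained from its intrinsic normal cone. Write $E_+\oplus\Pi E_-$ for the restriction of the obstruction theory to $M=\Ms_\bos$. Then $E_+$ is a perfect obstruction theory on $M$, and
$$
\Oc^\vir_\Ms=\sigma(E_-)\cdot\Oc_M^\vir\,,\qquad [\Ms]^\vir=2^{\rk E_-}[M]^\vir\,,
$$
where $\sigma$ is the class of the exterior algebra (Theorems \ref{thm:vir} and \ref{thm:virmaps}). The first equality holds in a localization of the Grothendieck group. The construction and the formulas are not specific to supermaps: they hold for any separated Deligne-Mumford superstack of finite type with a perfect obstruction theory, provided $M$ has the resolution property.
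\end{itemize}

The main tool is a criterion, proved in Section \ref{sec:crit}, which deduces the representability of a functor on superalgebras from that of its bosonic reduction. It is modelled on the representability theorem for derived stacks with algebraic truncation \cite[App.~C]{TV}, and uses ideas of Artin \cite{Ar} and Hall \cite{Ha}. Unlike the super version of Artin's criteria applied by Ott to supercurves \cite{Ott}, it requires neither effectivity of formal deformations nor openness of versality.

The virtual class follows the scheme of Behrend and Fantechi \cite{BF}. The new point is that the intrinsic normal cone of a superstack has the same class in K-theory as that of its bosonic reduction (Proposition \ref{prop:cones}). The resulting formula is an analogue of virtual localization \cite{GP}, with the parity involution in place of a torus. In the unobstructed case it gives the class of the structure sheaf, which appears in the super Riemann-Roch theorem of \cite{VMP} and was studied for superstacks by Dang \cite{Da}. Ke\ss ler, Sheshmani and Yau \cite{KSY} had earlier used a torus localization formula as a definition of super Gromov-Witten invariants in genus zero.

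When the target is a stack we do not allow orbifold points on the source curve. We also do not address gluing axioms for the virtual class.

\smallskip\noindent{\bf Conventions.} We work over $\C$ and follow \cite{BHP,BHRf} for superschemes and superstacks. Modules are $\Z_2$-graded, $\Pi$ is the change of parity, and morphisms and derivations are even unless otherwise stated. For a superalgebra $A$, we write $J_A$ for the ideal generated by the odd elements and $A_\bos=A/J_A$. The bosonic reduction of a superstack is its restriction to ordinary schemes. Separatedness and properness can be checked on bosonic reductions, and a superscheme has the same \'etale site as its bosonic reduction. A superstack is algebraic (resp.\ Deligne-Mumford) as soon as it receives a representable smooth (resp.\ \'etale) surjection from a superscheme $U$; indeed its sheaves of isomorphisms are then \'etale locally pullbacks of the fibre product of $U$ with itself.

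Throughout, $\Ys$ is a quasi-separated Deligne-Mumford superstack locally of finite type over $\C$. We set $Y=\Ys_\bos$ and $\Fc=\Pi(\mathcal J/\mathcal J^2)$, where $\mathcal J$ is the ideal of $Y$ in $\Ys$.

\section{A criterion for representability}\label{sec:crit}

We first show how to recover an affine superscheme from its bosonic reduction and its deformation theory. Then we collect the facts that allow us to apply this to morphisms with target $\Ys$.

\subsection{Functors with representable bosonic reduction}

Let $B$ be a finitely generated superalgebra and $R$ a finitely generated $B$-superalgebra. We call an additive functor from $R$-modules to abelian groups \emph{coherent} if it commutes with products and filtered colimits. Two examples are $\Der_B(R,-)$ and the functor $\Exal_B(R,-)$ of square-zero extensions. Indeed, if $R=P/I$ with $P$ a polynomial $B$-superalgebra in finitely many variables, their values on $N$ are the kernel and the cokernel of $\Hom_R(\Omega_{P/B}\otimes R,N)\to\Hom_R(I/I^2,N)$.

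\begin{prop}\label{prop:crit}
Let $F$ be a functor from $B$-superalgebras to sets which commutes with filtered colimits and has the following properties.
\begin{enumerate}
\item[(a)] Its restriction to purely even $B$-superalgebras is represented by a finitely generated $B_\bos$-algebra $R_0$.
\item[(b)] The map $F(A'\times_AR)\to F(A')\times_{F(A)}F(R)$ is bijective for every $R\to A$ and every surjection $A'\to A$ with square-zero kernel.
\item[(c)] Let $R$ be finitely generated and $x\in F(R)$. Then the functor $D_x$ that sends $N$ to the set of lifts of $x$ to $R\oplus N$, which is additive by (b), is coherent. Moreover there is a natural transformation from $\Exal_B(R,-)$ to a coherent functor $O_x$ whose kernel consists of the extensions to which $x$ lifts.
\end{enumerate}
Then $F$ is represented by a finitely generated $B$-superalgebra.
\end{prop}

\begin{proof}
Say that a pair $(R,x)$ as in (c) is \emph{monic} if the map $\Hom_B(R,A)\to F(A)$, $u\mapsto u_*x$, is injective for all $A$. It suffices to check this for $A$ finitely generated, and then $J_A$ is nilpotent.

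\smallskip\emph{Step 1: the universal pair $(R_0,x_0)$ of (a) is monic.} An $R_0$-module is the direct sum $N_+\oplus N_-$ of its even and odd parts. By (a), $\Der_B(R_0,N)=\Der_B(R_0,N_+)=D_{x_0}(N_+)$, so $\Der_B(R_0,N)\to D_{x_0}(N)$ is injective. Let $u,v\colon R_0\to A$ satisfy $u_*x_0=v_*x_0$. They agree modulo $J_A$ by (a). If they agree modulo $J_A^k$, they define two sections of the square-zero extension $(A/J_A^{k+1})\times_{A/J_A^k}R_0\to R_0$. By (b) these induce the same lift of $x_0$. Their difference is thus a derivation with zero image in $D_{x_0}$, and $u$, $v$ agree modulo $J_A^{k+1}$.

\smallskip\emph{Step 2: a monic pair $(R,x)$ has a universal extension.} Let $\Ex(N)$ be the set of isomorphism classes of pairs $(R',x')$, where $R'$ is a square-zero extension of $R$ by $N$ and $x'$ lifts $x$. It is functorial in $N$ by pushout. By (b) it preserves finite products, so it is an additive functor. The definitions give an exact sequence
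$$
\Der_B(R,N)\to D_x(N)\to\Ex(N)\to\Exal_B(R,N)\to O_x(N)\,,
$$
and $\Ex$ is coherent by the five lemma.

The functor $\Ex$ is also left exact. Let $N'\subset N$, and let $(R',x')\in\Ex(N)$ have zero image in $\Ex(N/N')$. This means that there is a section $s\colon R\to R'/N'$ such that $s_*x$ is the image of $x'$. The section is unique because $(R,x)$ is monic. By (b), $R'\times_{R'/N'}R$ with the element $(x',x)$ is a preimage of $(R',x')$ in $\Ex(N')$. Any other preimage maps to $(R',x')$ and induces a section as above, which must be $s$. Hence it is isomorphic to this fibre product.

By a theorem of Watts \cite{Wa}, a left exact functor on the modules over a ring which commutes with products is representable. This applies here, since graded $R$-modules are the modules over the skew group ring $R\rtimes\Z_2$. So $\Ex\simeq\Hom_R(Q,-)$, and $Q$ is finitely generated because $\Ex$ commutes with filtered colimits. Let $(R^+,x^+)\in\Ex(Q)$ be the universal pair. The superalgebra $R^+$ is finitely generated and has the following property:
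\begin{itemize}
\item[$(*)$] if $A'\to A$ is a square-zero extension, $u\colon R\to A$ is a morphism and $y\in F(A')$ lifts $u_*x$, there is a unique morphism $R^+\to A'$ which covers $u$ and sends $x^+$ to $y$.
\end{itemize}
Indeed, by (b) we may replace $A'$ by $A'\times_AR$ and assume that $u$ is the identity. Existence is then the universality of $(R^+,x^+)$. Two solutions agree on $Q$, again by universality, so they differ by a derivation $\partial\colon R\to N=\ker(A'\to R)$. By (b) the lifts of $x$ to $A'$ form a torsor under $D_x(N)$, and the two images of $x^+$ differ by the image of $\partial$. That image is therefore zero, and $\partial=0$ because $(R,x)$ is monic.

\smallskip\emph{Step 3: $(R^+,x^+)$ is monic.} Let $u,v\colon R^+\to A$ satisfy $u_*x^+=v_*x^+$. Suppose first that $u(Q)=0$. Modulo the square-zero ideal $v(Q)A$ both maps factor through $R$, and so they coincide there. Then $u=v$ by $(*)$. In general, this special case shows that $u$ and $v$ coincide modulo the square-zero ideal $u(Q)A$, and $(*)$ gives $u=v$ again.

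\smallskip\emph{Step 4: the iteration stops.} Set $(R_{n+1},x_{n+1})=(R_n^+,x_n^+)$. All these pairs are monic. By (a), $(*)$ and induction on $n$,
\begin{equation}\label{eq:Rn}
\Hom_B(R_n,A)=F(A)\qquad\text{whenever }J_A^{n+1}=0\,.
\end{equation}
In particular the superalgebras $R_n/J_{R_n}^2$, for $n\ge1$, are all isomorphic. By Nakayama's lemma there is an $m$, independent of $n$, such that $J_{R_n}$ is generated by $m$ odd elements. Odd elements have square zero, so $J_{R_n}^{m+1}=0$. By \eqref{eq:Rn} every $x_n$ is then induced by $x_m$. Thus $\Hom_B(R_m,A)\to F(A)$ is bijective for all finitely generated $A$, and hence for all $A$.
\end{proof}

\subsection{Extending morphisms over thickenings}

Let $\mathcal A$ be a sheaf of superalgebras. Write $\mathcal A=\mathcal P/\mathcal K$, where $\mathcal P$ is the free superalgebra on a sheaf of even variables and a sheaf of odd variables, and set
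$$
\NL_{\mathcal A}=[\mathcal K/\mathcal K^2\to\Omega_{\mathcal P}\otimes\mathcal A]\qquad\text{in degrees }-1,0\,.
$$
Adding variables changes the stalks of this complex by acyclic summands. So it is well defined in the derived category, and it commutes with inverse images of sheaves. We write $\NL_\Ys$ when $\mathcal A$ is the structure sheaf of the small \'etale site of $\Ys$. On an affine chart this is quasi-isomorphic to the conormal complex of an embedding in $\A^{p|q}$, and so it has coherent cohomology. The next lemma is the super version of a classical fact \cite[Ch.~III]{Il}.

\begin{lemma}\label{lem:lift}
Let $\Xs\subset\Xs'$ be a closed immersion of superschemes with square-zero ideal $\mathcal I$, and let $\phi\colon\Xs\to\Ys$ be a morphism.
\begin{enumerate}
\item The groupoid of extensions of $\phi$ to $\Xs'$ is equivalent to the set of lifts of $\phi^{-1}\Oc_\Ys\to\Oc_\Xs$ to $\Oc_{\Xs'}$.
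\item There is a class in $\Ext^1(L\phi^*\NL_\Ys,\mathcal I)$, compatible with pushouts in $\mathcal I$, which vanishes if and only if $\phi$ extends. In that case the extensions form a torsor under $\Hom(L\phi^*\NL_\Ys,\mathcal I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is \'etale local on $\Xs$, so we may assume that $\phi$ factors through an \'etale morphism $V\to\Ys$ with $V$ affine. Every extension of $\phi$ then has a unique compatible factorization through $V$. We are reduced to an affine target, for which the claim is clear.

Now let $\mathcal A=\phi^{-1}\Oc_\Ys$ and $\mathcal A'=\mathcal A\times_{\Oc_\Xs}\Oc_{\Xs'}$. The extensions of $\phi$ are the sections of $\mathcal A'\to\mathcal A$, and two of them differ by a derivation. Let $\mathcal P$ be free on the homogeneous sections of $\mathcal A'$. The morphism $\mathcal P\to\mathcal A'$ induces $\mathcal K/\mathcal K^2\to\mathcal I$, and hence a class in $\Ext^1_{\mathcal A}(\NL_{\mathcal A},\mathcal I)=\Ext^1(L\phi^*\NL_\Ys,\mathcal I)$. This class vanishes exactly when $\mathcal K/\mathcal K^2\to\mathcal I$ is the restriction of a derivation $\mathcal P\to\mathcal I$. That means that $\mathcal P\to\mathcal A'$ can be modified by a derivation so as to kill $\mathcal K$, i.e., that a section exists.
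\end{proof}

\begin{lemma}\label{lem:coh}
Let $R$ be a finitely generated superalgebra, $f\colon\Xs\to\Spec R$ a flat projective morphism, and $G$ a bounded above complex on $\Xs$ with coherent cohomology. Then $N\mapsto\Ext^i(G,f^*N)$ is coherent for every $i$.
\end{lemma}

\begin{proof}
If $G$ is a vector bundle, cohomology and base change \cite{BHP} provides a bounded complex $K$ of finitely generated projective $R$-modules with $R\Gamma(\Xs,G^\vee\otimes f^*N)\simeq K\otimes N$, and the claim follows. By the five lemma it holds for every complex built from vector bundles by finitely many shifts and cones.

In general, since $i$ is fixed, we may truncate $G$ and assume that it is bounded. Let $a$ be the top degree of its cohomology. For $n\gg0$ the cohomology sheaves of $G(n)$ are globally generated and acyclic. So there is a morphism $V[-a]\to G$, surjective in cohomology of degree $a$, where $V$ is a finite sum of copies of $\Oc(-n)$ and $\Pi\Oc(-n)$. Iterating, we find a morphism $G'\to G$, with $G'$ built from vector bundles, whose cone lies in degrees $<-i-1$. Then $\Ext^i(G,f^*N)=\Ext^i(G',f^*N)$.
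\end{proof}

\section{The superstack of stable supermaps to an arbitrary target}\label{sec:DM}

In this section we apply the criterion over the superstack of prestable SUSY curves, and then show that stability rules out infinitesimal automorphisms. We fix the genus $g$, the number $\nNS$ of NS punctures and the number $\nRR$ of RR punctures, which has to be even. We set $n=\nNS+\nRR$.

\subsection{Prestable SUSY curves}

We use the definition of Felder, Kazhdan and Polishchuk \cite[Sec.~2.2]{FKP}. A prestable SUSY curve is a proper, flat, relatively Cohen-Macaulay morphism $\Xs\to\mathscr S$, equipped with NS punctures (sections), RR punctures (Cartier divisors, with sum $\mathscr Z$) and a derivation $\Oc_\Xs\to\omega_{\Xs/\mathscr S}(\mathscr Z)$. The punctures are disjoint and lie in a fibrewise dense open subset which is smooth of relative dimension $1|1$. On that subset the derivation defines a superconformal structure, and on geometric fibres it is bijective on odd parts. The bosonic reductions of the geometric fibres are prestable $n$-pointed curves of genus $g$. If they are stable, the SUSY curve is called stable. We shall need the following facts.

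\begin{prop}[{\cite[Thm.~A, Secs.~2--5]{FKP}, \cite{Ja}}]\label{prop:FKP}\
\begin{enumerate}
\item A prestable SUSY curve over an ordinary scheme $S$ is the same as a prestable pointed curve $(X,W,Z)$, where $W$ and $Z$ are the divisors of the NS and RR points, with a spin structure. The latter is a flat family $\Lc$ of rank one torsion-free sheaves with an isomorphism $\Lc\simeq\mathcal Hom(\Lc,\omega_{X/S}(Z))$. One has $\Oc_\Xs=\Oc_X\oplus\Pi\Lc$, with zero product on $\Pi\Lc$.
\item For $2g-2+n>0$, stable SUSY curves form a smooth and proper Deligne-Mumford superstack of dimension
\begin{equation}\label{eq:dimP}
(3g-3+\nNS+\nRR)\ \big|\ (2g-2+\nNS+\nRR/2)\,.
\end{equation}
Its bosonic reduction maps onto $\Mbar_{g,n}$ with finite fibres.
\item A stable SUSY curve is projective locally on the base.\qed
\end{enumerate}
\end{prop}

Let $\Pf$ be the superstack associated with the fibred category of prestable SUSY curves. As usual, this amounts to allowing total spaces that are superschemes only \'etale locally on the base. Let $\mathcal M^{pre}_{g,n}$ be the stack of prestable pointed curves.

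\begin{lemma}\label{lem:pre}
$\Pf$ is a smooth algebraic superstack of dimension \eqref{eq:dimP}. It has a smooth covering by affine superschemes of finite type over which the universal curve is projective. The morphism $\Pf_\bos\to\mathcal M^{pre}_{g,n}$ is proper, quasi-finite, surjective and of Deligne-Mumford type.
\end{lemma}

\begin{proof}
We argue as in \cite{Be}. Let $\Mf_m$ be the superstack of stable SUSY curves with $m$ additional NS punctures, and let $\rho_m\colon\Mf_m\to\Pf$ forget them, without changing the curve. The base change of $\rho_m$ to a family is an open subset of the $m$-th fibre power of its smooth locus. So $\rho_m$ is representable and smooth of relative dimension $m|m$. The $\rho_m$ are jointly surjective, and the first two claims follow from Proposition \ref{prop:FKP}. For the last one, note that the base change of $\Pf_\bos$ along the analogous smooth morphism $\Mbar_{g,n+m}\to\mathcal M^{pre}_{g,n}$ is $(\Mf_m)_\bos$.
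\end{proof}

\subsection{Prestable supermaps form an algebraic superstack}

A \emph{prestable supermap} is a prestable SUSY curve $\Xs\to\mathscr S$ with a morphism $\phi\colon\Xs\to\Ys$. We denote by $\Pf(\Ys)$ the superstack of these objects.

Fix a projective prestable SUSY curve $f\colon\Xs\to\Spec B$, with $B$ finitely generated, and let $X\to S=\Spec B_\bos$ be its bosonic reduction. Set $\Hf=\Pf(\Ys)\times_\Pf\Spec B$, so that $\Hf(A)$ is the groupoid of morphisms $\Xs_A\to\Ys$.

We use the following theorem of Hall and Rydh \cite[Thm.~1.2]{HR}. Let $X\to S$ be proper, flat and finitely presented, and let $Y$ be a quasi-separated algebraic stack, locally of finite presentation, with affine stabilizers. Then the stack $\underline{\Hom}_S(X,Y\times S)$ is algebraic, quasi-separated and locally of finite presentation over $S$, and its diagonal is separated if that of $Y$ is. Our $Y$ has finite stabilizers, so the theorem applies. The resulting stack is Deligne-Mumford, since its objects have no infinitesimal automorphisms by Lemma \ref{lem:lift}.

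The next description was given in \cite[Sec.~3]{BHR} for projective targets.

\begin{lemma}\label{lem:bos}
The morphism $\Hf_\bos\to\underline{\Hom}_S(X,Y\times S)$ is affine and of finite type. Its fibre over a geometric point $\psi\colon X_s\to Y$ is the vector space $\Hom(\psi^*\Fc,\Lc_s)$. In particular $\Hf_\bos$ is a Deligne-Mumford stack locally of finite type.
\end{lemma}

\begin{proof}
Let $T$ be an $S$-scheme and $\psi\colon X_T\to Y$ a morphism. By Lemma \ref{lem:lift}, an extension of $\psi$ to a morphism $\Xs_T\to\Ys$ is a lift of $\psi^{-1}\Oc_\Ys\to\Oc_{X_T}$ to $\Oc_{X_T}\oplus\Pi\Lc_T$. The even part of such a lift is prescribed. Its odd part is any map that is linear over the even part of $\psi^{-1}\Oc_\Ys$, that is, any morphism $\psi^*\Fc\to\Lc_T$. Since $X$ is projective and $\Lc$ is flat over $S$, the functor of these morphisms is represented, for noetherian $T$, by $\Spec\Sym\mathcal Q$ with $\mathcal Q$ coherent on $T$ \cite[7.7.8]{EGA}.
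\end{proof}

\begin{prop}\label{prop:alg}
$\Hf$ is a Deligne-Mumford superstack locally of finite type. Consequently $\Pf(\Ys)$ is an algebraic superstack locally of finite type.
\end{prop}

\begin{proof}
Let $U=\Spec R_0\to\Hf_\bos$ be an \'etale morphism. For a $B$-superalgebra $A$ set
$$
F_U(A)=\Hf(A)\times_{\Hf(A_\bos)}U(A_\bos)\,.
$$
For a superscheme $\mathscr T\to\Hf$, the fibre product $F_U\times_\Hf\mathscr T$ is the \'etale algebraic superspace over $\mathscr T$ whose bosonic reduction is $U\times_{\Hf_\bos}\mathscr T_\bos$. So $F_U\to\Hf$ is representable and \'etale, and these morphisms cover $\Hf$ as $U$ varies. It is enough to show that $F_U$ satisfies the hypotheses of Proposition \ref{prop:crit}.

It commutes with filtered colimits because $\Ys$ and $U$ are locally of finite presentation. An automorphism of an object of $F_U(A)$ is trivial over $A_\bos$. If $A$ is finitely generated, then $J_A$ is nilpotent and the automorphism is trivial by Lemma \ref{lem:lift}. Hence $F_U$ takes values in sets. Condition (a) holds by construction.

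Conditions (b) and (c) only concern lifts over square-zero extensions, so they can be checked on $\Hf$. For (b), fix $\phi\colon\Xs_R\to\Ys$ and let $h\colon\Xs_A\to\Xs_R$ be the natural affine morphism. By flatness, the structure sheaf of $\Xs_{A'\times_AR}$ is
$$
h_*\Oc_{\Xs_{A'}}\times_{h_*\Oc_{\Xs_A}}\Oc_{\Xs_R}\,.
$$
By Lemma \ref{lem:lift} and the adjunction between $h^{-1}$ and $h_*$, the extensions of $\phi$ to $\Xs_{A'\times_AR}$ correspond bijectively to the extensions of $\phi\circ h$ to $\Xs_{A'}$. This is (b).

If $R'$ is an extension of $R$ by $N$, the ideal of $\Xs_R$ in $\Xs_{R'}$ is $f_R^*N$, again by flatness. So (c) follows from Lemmas \ref{lem:lift} and \ref{lem:coh}, with
$$
D_\phi(N)=\Hom(L\phi^*\NL_\Ys,f_R^*N)\,,\qquad O_\phi(N)=\Ext^1(L\phi^*\NL_\Ys,f_R^*N)\,.
$$
The claim about $\Pf(\Ys)$ now follows from Lemma \ref{lem:pre}.
\end{proof}

\subsection{Stable supermaps form a Deligne-Mumford superstack}

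We record the class of a map by a homomorphism $\beta\colon\operatorname{Pic}Y\to\Z$, written $\mathcal N\mapsto\int_\beta c_1(\mathcal N)$.

\begin{defin}\label{def:stable}
A prestable supermap is \emph{stable of class $\beta$} if the bosonic reduction $\psi\colon X\to Y$ of each geometric fibre is a stable map of class $\beta$. That is, $\omega_X(W+Z)$ has positive degree on every component contracted by $\psi$, and $\deg\psi^*\mathcal N=\int_\beta c_1(\mathcal N)$ for all $\mathcal N$. We denote the superstack of these supermaps by $\SM(\Ys,\beta)=\SM_{g,\nNS,\nRR}(\Ys,\beta)$.
\end{defin}

\begin{rem}
For projective $\Ys$ this stability condition is the one of \cite{BHR}, because relative ampleness can be tested on bosonic reductions \cite[Prop.~A.2]{FKP}. Fixing $\beta$ selects an open and closed substack, and one may equally use any finer invariant that is locally constant in families, such as the homology class. In \cite{BHR} the class is written as a supercycle $(1-\Pi)\beta_0$, and our $\beta$ is the numerical class of $\beta_0$.
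\end{rem}

Consider first ordinary prestable maps $\psi\colon X\to Y$. They form an algebraic stack by the theorem of Hall and Rydh. An infinitesimal automorphism of $\psi$ is a vector field on the normalization of $X$ that vanishes at the special points and is killed by $d\psi$. In characteristic zero, $d\psi$ vanishes on a component exactly when that component is contracted. So the stable maps are those without infinitesimal automorphisms, and they form an open Deligne-Mumford substack $\Mbar_{g,n}(Y,\beta)$. Let $\Mf^{spin}(Y,\beta)$ be its base change along $\Pf_\bos\to\mathcal M^{pre}_{g,n}$. By Lemmas \ref{lem:pre} and \ref{lem:bos} we have surjective morphisms
\begin{equation}\label{eq:tower}
\SM(\Ys,\beta)_\bos\xrightarrow{\ \kappa\ }\Mf^{spin}(Y,\beta)\xrightarrow{\ \epsilon\ }\Mbar_{g,n}(Y,\beta)\,,
\end{equation}
where $\kappa$ is affine of finite type, and $\epsilon$ is proper, quasi-finite and of Deligne-Mumford type.

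\begin{thm}\label{thm:DM}
For every quasi-separated Deligne-Mumford superstack $\Ys$ locally of finite type over $\C$, the superstack $\SM(\Ys,\beta)$ is Deligne-Mumford and locally of finite type.
\end{thm}

\begin{proof}
By the previous discussion $\SM(\Ys,\beta)$ is open in $\Pf(\Ys)$, so it is algebraic and locally of finite type. An algebraic superstack is Deligne-Mumford if and only if its diagonal is unramified (\cite[Prop.~3.68]{BHRf}; see also \cite[Sec.~2]{Pe}). So we must show that the Lie superalgebra $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ of the automorphism supergroup of a geometric point $(\Xs,\phi)$ is zero.

By \eqref{eq:tower} the stack $\SM(\Ys,\beta)_\bos$ is Deligne-Mumford, so $\mathfrak g_+=0$. By Lemma \ref{lem:lift}, an infinitesimal automorphism is determined by its action on $\Xs$. Thus $\mathfrak g$ is a Lie superalgebra of superconformal vector fields. If $v\in\mathfrak g_-$, then $v^2=\frac12[v,v]$ lies in $\mathfrak g_+$ and is zero.

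Away from the nodes and the punctures take \'etale coordinates $z|\theta$ in which the superconformal distribution is generated by $D=\partial_\theta+\theta\partial_z$. Write $v=a(z)\partial_\theta+b(z)\theta\partial_z$. Then $[v,D]=(a+b)\partial_z+a'\theta\partial_\theta$, and this is a multiple of $D$ only if $b=-a$. It follows that $0=v^2(z)=-a^2$. So $v$ vanishes on a dense open subset. As $\Oc_X\oplus\Pi\Lc$ is torsion-free, $v=0$.
\end{proof}

\section{Separatedness and properness}

The global properties of $\SM(\Ys,\beta)$ can be read from \eqref{eq:tower}; for projective $\Ys$ this is the method of \cite[Sec.~3]{BHR}. We need the separatedness of the ordinary stack of stable maps when the target has no polarization. We include a proof, which is a local form of the rigidification by hyperplane sections of \cite{FP}.

\begin{lemma}\label{lem:sep}
If $Y$ is separated, so is $\Mbar_{g,n}(Y,\beta)$.
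\end{lemma}

\begin{proof}
The diagonal is separated and of finite type by the theorem of Hall and Rydh, so we can use the valuative criterion. Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. Let $\psi_i\colon X_i\to Y_R$, for $i=1,2$, be stable maps over $R$. We have to extend a given isomorphism of their generic fibres.

Assume first that $Y$ is an algebraic space. Let $\Gamma\subset Y_k$ be the image of a noncontracted component of one of the closed fibres, and let $y\in\Gamma(k)$ be a general point. Each $\psi_i^{-1}(y)$ is a finite set of smooth unmarked points at which $d\psi_i\neq0$. Choose an \'etale neighbourhood $(V,v)$ of $y$ in $Y_R$, and a function $h$ on $V$ with $h(v)=0$ and with $d(h\circ\psi_i)\ne0$ along the closed fibre at all these points. Let $\Sigma\subset Y(R)$ be the image of the set of sections of $\{h=0\}$ through $v$.

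By Hensel's lemma, through each point of $\psi_i^{-1}(y)$ there passes exactly one section of $X_i$ whose image belongs to $\Sigma$, and no other section has this property. Now $X_i(R)=X_i(K)$, and $Y(R)\to Y(K)$ is injective. So the isomorphism of the generic fibres matches these sections of $X_1$ with those of $X_2$. Add them as marked points, for three general points of each $\Gamma$. Then $X_1$ and $X_2$ become stable pointed curves, and the isomorphism extends because their moduli stack is separated. The extension commutes with the $\psi_i$ since $Y$ is separated.

In general, apply this argument to the coarse moduli space of $Y$, which is a separated algebraic space. We may then assume $X_1=X_2=X$. The morphism $\operatorname{Isom}(\psi_1,\psi_2)\to X$ is finite and unramified, and has a section over $X_K$. Over the strict localization $X'$ of $X$ at a closed point, it is a disjoint union of closed immersions. Since $X$ is locally smooth or of the form $z_1z_2=a$ with $a\in R$, the scheme $X'_K$ is connected and schematically dense in $X'$. So the section lies in one of those closed subschemes, which must be all of $X'$. Hence the closure of the section maps isomorphically onto $X$.
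\end{proof}

\begin{thm}\label{thm:sep}\
\begin{enumerate}
\item If $Y$ is separated, then $\SM(\Ys,\beta)$ is separated. In particular its diagonal is finite, and hence superschematic.
\item $\SM(\Ys,\beta)$ is quasi-compact if and only if $\Mbar_{g,n}(Y,\beta)$ is. In particular it is of finite type if $Y$ is a projective scheme.
\item If $Y$ is a projective scheme, $\SM(\Ys,\beta)$ is proper if and only if $\Hom(\psi^*\Fc,\Lc)=0$ for every geometric point $(X,\Lc,\psi)$ of $\Mf^{spin}(Y,\beta)$.
\end{enumerate}
\end{thm}

\begin{proof}
The morphisms \eqref{eq:tower} are separated, quasi-compact and surjective. Together with Lemma \ref{lem:sep}, and with the properness of $\Mbar_{g,n}(Y,\beta)$ for projective $Y$ \cite{FP}, this gives the first two claims. If $Y$ is projective, $\Mf^{spin}(Y,\beta)$ is proper. Locally $\kappa$ is of the form $\Spec\Sym\mathcal Q$, so it is proper if and only if its fibres are zero.
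\end{proof}

By Peng's theorem that separated Deligne-Mumford superstacks over $\C$ have coarse moduli superspaces \cite[Thm.~A]{Pe}, $\SM(\Ys,\beta)$ has one whenever $Y$ is separated.

\begin{rem}\label{rem:sharp}
Constant supermaps from a fixed stable SUSY curve show that the hypotheses are needed. The automorphism supergroup of such a supermap contains the stabilizer of its image point, so Theorem \ref{thm:DM} fails for an algebraic target that is not Deligne-Mumford. In the same way, a failure of the valuative criterion of separatedness for $Y$ produces one for the moduli superstack.
\end{rem}

If $\Ys=Y$ is an ordinary projective scheme, the condition in Theorem \ref{thm:sep}(3) always holds. For other smooth targets it is restrictive.

\begin{prop}\label{prop:proper}
Let $\Ys$ be smooth of dimension $r|s$ with $s>0$, and let $Y$ be projective. Assume that $\SM(\Ys,\beta)$ is not empty.
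\begin{enumerate}
\item It is not proper if $\nRR>0$, nor if $g>0$ and $\Mbar_{g-1,n+1}(Y,\beta)\ne\emptyset$.
\item If $g=\nRR=0$, it is proper if and only if, for every $(X,\psi)$ in $\Mbar_{0,n}(Y,\beta)$, the bundle $\psi^*\Fc$ is globally generated on each component of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) it suffices to find a point $(X,\Lc,\psi)$ with a contracted component $T$ such that $\Oc_T$ is a direct summand of $\Lc$, since then $\Hom(\psi^*\Fc,\Lc)\supset\C^s$. By duality for finite morphisms, the direct image of a spin structure on a partial normalization is a spin structure. So it is enough to find a contracted smooth tail $T$ with $\omega_T(Z\cap T)\simeq\Oc_T$. If $\nRR>0$, forget one RR point, stabilize, and attach at another RR point a rational tail carrying both. This is possible unless $(g,n,\beta)=(0,3,0)$, in which case we take $T=X$. Under the second hypothesis, attach an elliptic tail at the last marked point of a stable map of genus $g-1$.

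For (2), a degree count shows that each component contains an even number of nodes at which $\Lc$ is locally free. Since the dual graph is a tree, there are no such nodes. So $\Lc=\bigoplus_T\Oc_T(-1)$, where $T$ runs over the components. Finally, a vector bundle on $\Ps^1$ has no nonzero morphism to $\Oc(-1)$ exactly when it is globally generated.
\end{proof}

\section{The virtual dimension for a smooth target}

In this section $\Ys$ is smooth of dimension $r|s$. We extend to this case the obstruction theory and the dimension formula that were obtained in \cite{BHPR} for projective superschemes. Now that Proposition \ref{prop:alg} is available, the method of \cite{Be,BF} applies.

We use the cotangent complex $\LL$ of algebraic superstacks constructed in \cite{BHPR}, with its standard properties. It is functorial, and its relative version fits in transitivity triangles and commutes with flat base change. For a smooth algebraic superstack it is perfect of amplitude $[0,1]$, and its rank is the dimension. For a Deligne-Mumford superstack $\tau_{\ge-1}\LL=\NL$, and $\Ext^1(\LL,-)$ classifies square-zero extensions.

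A \emph{perfect obstruction theory} on a Deligne-Mumford superstack $\Ms$ is a morphism $E\to\LL_\Ms$ such that $E$ is perfect of amplitude $[-1,0]$ and the cone lies in degrees $\le-2$. Its \emph{virtual dimension} is the rank of $E$.

\begin{thm}\label{thm:pot}
If $\Ys$ is smooth of dimension $r|s$, then $\Ms=\SM(\Ys,\beta)$ has a natural perfect obstruction theory of virtual dimension $d_+|d_-$, where
\begin{align*}
d_+&=(r-3)(1-g)+\nNS+\nRR\Big(1+\frac s2\Big)+\int_\beta\big(c_1(T_Y)-c_1(\Fc)\big)\,,\\
d_-&=(s-2)(1-g)+\nNS+\frac{\nRR}2(r+1)+\int_\beta\big(c_1(T_Y)-c_1(\Fc)\big)\,.
\end{align*}
\end{thm}

\begin{proof}
Let $q\colon\Ms\to\Pf$ be the projection, $f\colon\Xs\to\Ms$ the universal curve and $\phi\colon\Xs\to\Ys$ the universal map. The curve $\Xs$ is the pullback of the universal curve $\Xs_\Pf$, which is flat over $\Pf$. So we have morphisms
$$
\phi^*\Omega_\Ys\to\LL_\Xs\to\LL_{\Xs/\Xs_\Pf}\simeq f^*\LL_q\,.
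$$
By cohomology and base change on the charts of Lemma \ref{lem:pre}, $Rf_*\phi^*T_\Ys$ is perfect of amplitude $[0,1]$. Let $E_q$ be its dual. The projection formula gives $\Hom(\phi^*\Omega_\Ys,f^*K)=\Hom(E_q,K)$ for every quasi-coherent complex $K$, and we obtain a morphism $E_q\to\LL_q$.

We claim that its cone $K$ lies in degrees $\le-2$. We may check this on an affine superscheme $\Spec R$ that is \'etale over $\Ms\times_\Pf\Spec B$, where $\Spec B\to\Pf$ is one of those charts. For an $R$-module $N$ consider
$$
\Ext^i(\LL_{R/B},N)\to\Ext^i(E_q,N)=\Ext^i(\phi^*\Omega_\Ys,f^*N)\,.
$$
For $i=0$ this sends a derivation $R\to N$ to the corresponding deformation of $\phi$ over $R\oplus N$. It is bijective because $\Spec R$ is \'etale over $\Hf$. For $i=1$ it sends an extension $R'$ to the pullback of the extension $\Oc_{\Xs_{R'}}$ to $\phi^{-1}\Oc_\Ys$, which is the obstruction of Lemma \ref{lem:lift}. If this vanishes, $\phi$ extends over $R'$. By \'etaleness we then get a section $R\to R'$, so the map is injective. Therefore $\Hom(K,N)=\Ext^1(K,N)=0$ for all $N$. Since $K$ lies in degrees $\le0$, the claim follows.

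Define $E$ as the fibre of $E_q\to\LL_q\to q^*\LL_\Pf[1]$. There is a triangle
\begin{equation}\label{eq:triangle}
q^*\LL_\Pf\to E\to E_q
\end{equation}
and a morphism $E\to\LL_\Ms$ with the same cone $K$. The complex $E$ is perfect of amplitude $[-1,1]$. By Theorem \ref{thm:DM} we have $h^1(E)=h^1(\LL_\Ms)=0$, so the amplitude is $[-1,0]$.

We compute the rank at a point $(\Xs,\phi)$ with bosonic reduction $\psi\colon X\to Y$. From $\Oc_\Xs=\Oc_X\oplus\Pi\Lc$ and $T_\Ys|_Y=T_Y\oplus\Pi\Fc^\vee$ we get an exact sequence
\begin{equation}\label{eq:T}
0\to(\Lc\otimes\psi^*\Fc^\vee)\oplus\Pi(\Lc\otimes\psi^*T_Y)\to\phi^*T_\Ys\to\psi^*T_Y\oplus\Pi\psi^*\Fc^\vee\to0\,.
\end{equation}
Serre duality and the spin structure give $\chi(\Lc)=-\chi(\Lc(-Z))=\nRR-\chi(\Lc)$, so $\chi(\Lc)=\nRR/2$. Let $c=\int_\beta(c_1(T_Y)-c_1(\Fc))$. By Riemann-Roch on the nodal curve $X$, the rank of $E_q$ is
$$
\big(r(1-g)+s\,\nRR/2+c\big)\ \big|\ \big(s(1-g)+r\,\nRR/2+c\big)\,.
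$$
Adding \eqref{eq:dimP} gives the result.
\end{proof}

\begin{example}
Let $\Ys$ be the supergrassmannian of $1|1$-planes in $\C^{2|2}$, which is not projective. Here $Y=\Ps^1\times\Ps^1$ and $\Fc=\Oc(-1,-1)^{\oplus2}$. Let $\beta$ have bidegree $(d_1,d_2)$, set $d=d_1+d_2$, and take $\nRR=0$. Then $\SM(\Ys,\beta)$ is a separated Deligne-Mumford superstack of finite type, of virtual dimension $(g-1+n+4d)\,|\,(n+4d)$.
\end{example}

\section{The virtual class}

Let $\Ms$ be any separated Deligne-Mumford superstack of finite type, with bosonic reduction $i\colon M\to\Ms$. Let $E\to\LL_\Ms$ be a perfect obstruction theory of virtual dimension $d_+|d_-$. We write $Li^*E=E_+\oplus\Pi E_-$, where $E_\pm$ are ordinary perfect complexes on $M$. We first define the intrinsic normal cone of $\Ms$ and compare it with that of $M$. Then we intersect it with the zero section, and finally we return to stable supermaps.

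\subsection{The intrinsic normal cone}

For a coherent sheaf $\mathcal G$ set $\V(\mathcal G)=\Spec\Sym\mathcal G$. For a complex $K$ on $\Ms$ in degrees $\le0$, let $\Vf(K)$ be the superstack whose objects over $x\colon\mathscr T\to\Ms$ are the morphisms $Lx^*K\to\Oc_{\mathscr T}[1]$, with homotopies as arrows. This is the stack $h^1/h^0(K^\vee)$ of \cite{BF}. If $\tau_{\ge-1}K=[K^{-1}\to K^0]$ with $K^0$ locally free, then evaluating on affine superschemes gives $\Vf(K)=[\V(K^{-1})/\V(K^0)]$. We set $\Nf_\Ms=\Vf(\LL_\Ms)$ and $\Ef=\Vf(E)$.

A \emph{local embedding} $(U,W)$ of $\Ms$ consists of an affine superscheme $U$, \'etale over $\Ms$, and a closed immersion of $U$ in a smooth affine superscheme $W=\Spec P$. We denote its ideal by $I$. It has a normal cone
$$
C_{U/W}=\Spec\textstyle\bigoplus_kI^k/I^{k+1}\ \subset\ N_{U/W}=\V(I/I^2)\,.
$$
Since $\NL_U=[I/I^2\to\Omega_W|_U]$, the morphism $N_{U/W}\to\Nf_\Ms|_U$ is a torsor under $T_W$. It is the torsor of nullhomotopies of the composition $\Omega_W|_U\to\LL_U\to\Oc[1]$. So the $N_{U/W}$ form a smooth covering of $\Nf_\Ms$.

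\begin{lemma}\label{lem:even}
The morphism $\Nf_\Ms\to\Ef$ is a closed immersion. The composition $Li^*E\to Li^*\LL_\Ms\to\LL_M$ vanishes on $\Pi E_-$, and $E_+\to\LL_M$ is a perfect obstruction theory on $M$.
\end{lemma}

\begin{proof}
Take a local embedding with $W=\A^{p|q}$. The morphism $\Omega_W|_U\to\LL_U$ lifts to $E|_U$, since $h^0(E)=h^0(\LL_\Ms)$. The cone of the lift is perfect of amplitude $[-1,0]$ and has $h^0=0$, so it is $V[1]$ for a vector bundle $V$. Hence $E|_U\to\NL_U$ is represented by a morphism
$$
[V\to\Omega_W|_U]\to[I/I^2\to\Omega_W|_U]
$$
which is the identity in degree $0$. The condition on the cone of $E\to\LL_\Ms$ says that it is surjective in degree $-1$. This gives the first claim.

The vanishing on $\Pi E_-$ holds because $\LL_M$ is purely even. The ideal $I_0$ of $U_\bos$ in $\A^p$ is the image of $I$. So on $U_\bos$ the morphism $E_+\to[I_0/I_0^2\to\Omega_{\A^p}|_{U_\bos}]$ is again bijective in degree $0$ and surjective in degree $-1$.
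\end{proof}

If $(U,W)$ is a local embedding of $\Ms$, then $(U_\bos,W)$ is a local embedding of $M$, regarded as a superstack. Its ideal is $I'=I+J_P$. The natural morphism $\Nf_M\to\Nf_\Ms$ pulls back to $N_{U_\bos/W}\to N_{U/W}$, by the description of these as torsors under $T_W$. Using the same ambient superscheme for both is what allows us to compare the two cones.

\begin{prop}\label{prop:cones}\
\begin{enumerate}
\item There is a unique closed substack $\Cf_\Ms\subset\Nf_\Ms$ whose pullback to each $N_{U/W}$ is $C_{U/W}$.
\item The morphism $\Nf_M\to\Nf_\Ms$ restricts to a finite morphism $\iota\colon\Cf_M\to\Cf_\Ms$.
\item The sheaves $\Oc_{\Cf_\Ms}$ and $\iota_*\Oc_{\Cf_M}$ have finite filtrations with isomorphic associated graded sheaves.
\end{enumerate}
\end{prop}

We call $\Cf_\Ms$ the \emph{intrinsic normal cone}. For $M$ it can be computed with purely even local embeddings, so $\Cf_M$ is the cone of \cite{BF}.

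\begin{proof}
For a local embedding consider the extended Rees algebras
$$
A=P[t,I/t]\ \subset\ A'=P[t,I'/t]\ \subset\ P[t,t^{-1}]\,.
$$
Then $C_{U/W}=\Spec A/tA$ and $C_{U_\bos/W}=\Spec A'/tA'$. If $\xi_1,\dots,\xi_m$ are odd generators of $J_P$, then $A'=A[\xi_1/t,\dots,\xi_m/t]$. The $\xi_j/t$ have square zero, so $A'$ is a finite $A$-module and $t^mA'\subset A$.

For $k\in\Z$ let $A_k=A\cap t^kA'$. Let $\Phi^k$ be the image of $A_k$ in $A/tA$, and let $\Psi_k$ be the image of $t^{-k}A_k$ in $A'/tA'$. These are filtrations by $A$-submodules,
$$
A/tA=\Phi^0\supset\dots\supset\Phi^{m+1}=0\,,\qquad 0=\Psi_{-1}\subset\dots\subset\Psi_m=A'/tA'\,.
$$
We have $A_k\cap tA=tA_{k-1}$ and $t^{-k}A_k\cap tA'=t^{-k}A_{k+1}$. So multiplication by $t^{-k}$ induces isomorphisms
\begin{equation}\label{eq:gr}
\Phi^k/\Phi^{k+1}=A_k/(A_{k+1}+tA_{k-1})\xrightarrow{\ \sim\ }\Psi_k/\Psi_{k-1}\,.
\end{equation}
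It remains to show that the cones, the filtrations and these isomorphisms descend to $\Nf_\Ms$.

Let $(\tilde U,\tilde W)\to(U,W)$ be a morphism of local embeddings with $\tilde W=\Spec\tilde P\to W$ smooth. Since $\tilde U\to U$ is \'etale, near a point of $\tilde U$ we can choose homogeneous elements $y_j$ of the ideal of $\tilde U$ whose differentials form a basis of $\Omega_{\tilde W/W}$. After shrinking $\tilde W$, they define an \'etale morphism $\tilde W\to W\times\A^{a|b}$ under which $\tilde U$ is the preimage of $U\times0$. Therefore
$$
\tilde A=A[y/t]\otimes_{P[y]}\tilde P\,,\qquad\tilde A'=A'[y/t]\otimes_{P[y]}\tilde P\,,
$$
where the $y_j/t$ are free variables. It follows that $C_{\tilde U/\tilde W}$ is the preimage of $C_{U/W}$ in $N_{\tilde U/\tilde W}$. Moreover $A\to\tilde A$ is flat and $\tilde A'=A'\otimes_A\tilde A$. Flat base change preserves finite intersections and images, so $\Phi^k$, $\Psi_k$ and \eqref{eq:gr} pull back to their analogues for $(\tilde U,\tilde W)$.

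Finally, take two local embeddings $(U_1,W_1)$ and $(U_2,W_2)$. The morphism $U_1\times_\Ms U_2\to W_1\times W_2$ is unramified. So \'etale locally it is a local embedding $(\tilde U,\tilde W)$, which maps to both as above. Since $\Omega_{\tilde W}$ is the direct sum of the pullbacks of $\Omega_{W_1}$ and $\Omega_{W_2}$, the description by nullhomotopies shows that the $N_{\tilde U/\tilde W}$ form an \'etale covering of $N_{U_1/W_1}\times_{\Nf_\Ms}N_{U_2/W_2}$. Thus our closed sub-superschemes, subsheaves and isomorphisms agree on these fibre products, and they descend.
\end{proof}

\subsection{Intersection with the zero section}

We now assume that $M$ has the resolution property, i.e., that every coherent sheaf on $M$ is a quotient of a vector bundle. We can then choose resolutions $E_\pm\simeq[E_\pm^{-1}\to E_\pm^0]$ by vector bundles on $M$. No resolution of $E$ on $\Ms$ is needed.

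We write $G(-)$ for the Grothendieck group of graded coherent sheaves, a module over $\Z[\Pi]/(\Pi^2-1)$. By d\'evissage it does not change under a closed immersion with nilpotent ideal. The inverse of the pushforward takes a sheaf to its associated graded sheaf, denoted $\gr$. In particular $G(\Ms)=G(M)$. For an ordinary vector bundle $V$ on $M$ let
$$
\sigma(V)=[\Sym\Pi V]=\sum\nolimits_j\Pi^j[\Lambda^jV]\,.
$$
Up to parity this is the class $\sigma_1$ of \cite{VMP}. Let $G_\sigma(\Ms)$ be the localization of $G(M)$ at all the classes $\sigma(V)$. As $\sigma$ is multiplicative in exact sequences, the operator
$$
\sigma(E_-)=\sigma(E_-^0)\,\sigma(E_-^{-1})^{-1}
$$
on $G_\sigma(\Ms)$ depends only on the class of $E_-$ in K-theory.

\begin{rem}
Since $\sigma(\Oc)=1+\Pi$ is inverted, $\Pi=1$ on $G_\sigma(\Ms)$. If $M$ is a scheme, $G_\sigma(\Ms)$ is the ordinary Grothendieck group of $M$ with $2$ inverted, because classes of rank zero act nilpotently. Denominators cannot be avoided in a general theory. If $\Ms$ is a point with a one-dimensional odd obstruction space, then $\Ef=\A^{0|1}$ and $\Cf_\Ms$ is the origin. The pullback $G(\Ms)\to G(\Ef)$ is multiplication by $1+\Pi$, and the class of the origin is not in its image.
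\end{rem}

Consider the morphisms
$$
\Ef|_M\xleftarrow{\ a\ }\V(E_+^{-1})\times_M\V(\Pi E_-^{-1})\xrightarrow{\ b\ }\V(E_+^{-1})\xleftarrow{\ z\ }M\,.
$$
Here $a$ is the smooth covering given by the resolutions, $b$ is the projection, which is finite, and $z$ is the zero section of an ordinary vector bundle. Define
$$
0^!\colon G(\Ef)\to G_\sigma(\Ms)\,,\qquad 0^![\mathcal G]=\sigma(E_-^{-1})^{-1}\cdot Lz^*[b_*a^*\gr\mathcal G]\,,
$$
where $\gr$ is taken with respect to the ideal of $\Ef|_M$. If $\mathcal G$ is the pullback of a sheaf $\mathcal H$ on $M$, then $b_*a^*\mathcal G$ is the pullback of $\mathcal H\otimes\Sym\Pi E_-^{-1}$, so $0^![\mathcal G]=[\mathcal H]$. Thus $0^!$ undoes the flat pullback $G(\Ms)\to G(\Ef)$, as a Gysin map should.

\begin{defin}\label{def:vir}
The \emph{virtual structure sheaf} of $\Ms$ is $\Oc_\Ms^\vir=0^![\Oc_{\Cf_\Ms}]\in G_\sigma(\Ms)$. The \emph{virtual fundamental class} is
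$$
[\Ms]^\vir=2^{-\rk E_-^{-1}}\,z^!\operatorname{cyc}(b_*a^*\gr\Oc_{\Cf_\Ms})\in A_*(M)_{\mathbb Q}\,,
$$
where $\operatorname{cyc}$ is the sum of the components of the support of a sheaf, weighted by the generic lengths, without regard to parity.
\end{defin}

Let $C\subset\V(E_+^{-1})$ be the preimage of $\Cf_M\subset\Vf(E_+)$. The usual virtual classes of the obstruction theory $E_+\to\LL_M$ of Lemma \ref{lem:even} are $[M]^\vir=z^![C]$ and $\Oc_M^\vir=Lz^*[\Oc_C]$. They do not depend on the resolution \cite{BF,Le}.

\begin{thm}\label{thm:vir}
Let $\Ms$ be a separated Deligne-Mumford superstack of finite type whose bosonic reduction $M$ has the resolution property. For every perfect obstruction theory on $\Ms$, of virtual dimension $d_+|d_-$, one has
$$
\Oc_\Ms^\vir=\sigma(E_-)\cdot\Oc_M^\vir\,,\qquad[\Ms]^\vir=2^{d_-}[M]^\vir\in A_{d_+}(M)_{\mathbb Q}\,.
$$
In particular both classes are independent of the chosen resolutions.
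\end{thm}

\begin{proof}
By Lemma \ref{lem:even}, the composition $\Cf_M\xrightarrow{\iota}\Cf_\Ms\subset\Ef$ factors as
$$
\Cf_M\subset\Vf(E_+)\xrightarrow{(\mathrm{id},0)}\Vf(E_+)\times_M\Vf(\Pi E_-)=\Ef|_M\,.
$$
The base change of the zero section of $\Vf(\Pi E_-)=[\V(\Pi E_-^{-1})/\V(\Pi E_-^0)]$ to $\V(\Pi E_-^{-1})$ is $\V(\Pi E_-^0)$. So the base change of $\Cf_M$ along $a$ is $C\times_M\V(\Pi E_-^0)$, and
$$
b_*a^*\iota_*\Oc_{\Cf_M}\simeq\Oc_C\otimes\Sym\Pi E_-^0\,.
$$
By Proposition \ref{prop:cones} and the Schreier refinement theorem, $\gr\Oc_{\Cf_\Ms}$ and $\iota_*\Oc_{\Cf_M}$ have finite filtrations with isomorphic associated graded sheaves. Since $b_*a^*$ is exact, the same is true of $b_*a^*\gr\Oc_{\Cf_\Ms}$ and $\Oc_C\otimes\Sym\Pi E_-^0$. Hence the first of these sheaves has class $\sigma(E_-^0)[\Oc_C]$ and cycle $2^{\rk E_-^0}[C]$. Substituting in Definition \ref{def:vir} gives both formulas.
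\end{proof}

\begin{rem}
If $E_-$ is a vector bundle we may take $E_-^{-1}=0$. The definition of $\Oc_\Ms^\vir$ and its formula are then valid in $G(\Ms)$, without localization. If $\Ms$ is smooth and $E=\LL_\Ms$, then $\Cf_\Ms=\Ef$ and we obtain $[\Oc_\Ms]$, the fundamental K-class of \cite{Da}.
\end{rem}

\subsection{The virtual class of the superstack of stable supermaps}

Let $\Ms=\SM(\Ys,\beta)$ and $M=\Ms_\bos$, and let $(f\colon X\to M,\Lc,\psi)$ be the universal spin map. We write $\mathsf T_+\oplus\Pi\mathsf T_-$ for the pullback to $M$ of the tangent complex $\LL_\Pf^\vee$ of the superstack of prestable SUSY curves.

\begin{thm}\label{thm:virmaps}
Let $\Ys$ be a smooth superscheme whose bosonic reduction $Y$ is projective. For all $g$, $\nNS$, $\nRR$ and $\beta$, the obstruction theory of Theorem \ref{thm:pot} defines a virtual structure sheaf and a virtual fundamental class of $\SM(\Ys,\beta)$. They are given by the formulas of Theorem \ref{thm:vir}, and in the K-theory of $M$ one has
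\begin{align*}
[E_+^\vee]&=[\mathsf T_+]+[Rf_*\psi^*T_Y]+[Rf_*(\Lc\otimes\psi^*\Fc^\vee)]\,,\\
[E_-^\vee]&=[\mathsf T_-]+[Rf_*\psi^*\Fc^\vee]+[Rf_*(\Lc\otimes\psi^*T_Y)]\,.
\end{align*}
\end{thm}

\begin{proof}
The two equalities follow from \eqref{eq:triangle} and from the sequence \eqref{eq:T}, which holds over any ordinary base. By Theorem \ref{thm:sep}, $\Ms$ is separated and of finite type. It remains to check the resolution property. Since $\kappa$ is affine, it is enough to do so for $\Mf^{spin}(Y,\beta)$.

The coarse moduli space of this stack is finite over that of $\Mbar_{g,n}(Y,\beta)$, and so it is projective \cite{FP}. The line bundle $\mathcal H=\omega_f(W+Z)\otimes\psi^*\Oc_Y(3)$ on its universal curve is relatively ample. For $k\gg0$, the sheaf $f_*(\mathcal H^k\oplus(\Lc\otimes\mathcal H^k))$ is a vector bundle, and the stabilizers act faithfully on its fibres. Hence $\Mf^{spin}(Y,\beta)$ is a quotient stack \cite[Lemma~2.12]{EHKV}. Finally, a separated Deligne-Mumford quotient stack of finite type over $\C$ with quasi-projective coarse moduli space has the resolution property \cite[Sec.~5]{Kr}.
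\end{proof}

\end{document}
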